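\documentclass[11pt]{amsart}

\usepackage{amssymb, amsfonts}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.25in]{geometry}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\numberwithin{equation}{section}

\newcommand{\pr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\law}{\overset{law}{=}}

\title{A short proof of the soft-shock limit law for TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Airy process, exclusion process, KPZ fixed point, mixing, shock fluctuations}
\subjclass[2020]{Primary: 60K35; Secondary: 60G10, 82C22.}

\begin{document}

\begin{abstract}
\normalsize
We give a short proof of the theorem of Quastel and Rahman on TASEP with a soft shock:
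near the shock, the particle fluctuations converge to the maximum of two lines whose
heights are independent GOE Tracy-Widom random variables.

The two heights are one functional evaluated on two distant translates of a single
$\mathrm{Airy}_2$ process. Their independence then follows from the definition of that
process by dominated convergence. The same proof gives locally uniform convergence
and covers the merger of any number of shocks.
\end{abstract}

\maketitle

\section{Introduction}

In the totally asymmetric simple exclusion process (TASEP), particles on $\Z$ independently
attempt to step one site to the right at rate 1, and steps onto occupied sites are suppressed.
Let $X_t(n)$ be the position of particle $n$ at time $t$. The labels are chosen so that
$$\cdots < X_0(2) < X_0(1) < 0 \leq X_0(0) < X_0(-1) < \cdots,$$
with any unused labels placed at $\pm \infty$. The height function is
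\begin{equation} \label{eqn:height}
h_t(z) = -2 \max \{ n : X_t(n) \geq z \} - z, \qquad z \in \Z,
\end{equation}
extended to $\R$ by linear interpolation.

Suppose the particles start deterministically, with density $\rho_-$ on the negative
half-line and a larger density $\rho_+$ on the positive one. The macroscopic density solves
Burgers' equation, and its jump persists as a shock moving at speed $1 - \rho_- - \rho_+$.
The particle that reaches the shock at time $t$ has label about
$$n^{\rm shk}_t = \lfloor \rho_- \rho_+ t \rfloor.$$
This note concerns the fluctuations of that particle and its neighbours.

\subsection{Soft-shock initial data}
The shock is called \emph{soft} when the jump in density is of order $t^{-1/3}$, where $t$ is
the time of observation. Fix $\beta > 0$ and, for large $t$, set
$$\sigma = (t/2)^{1/3}, \qquad \rho_{\pm} = \frac{1 \pm \beta/\sigma}{2}.$$
The initial configuration now depends on $t$. We say that it has densities $\rho_{\pm}$ if,
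as $t \to \infty$,
\begin{equation} \label{eqn:ID}
\sigma^{-1} h_0(2\sigma^2 y) \to 2\beta |y| \;\; \text{locally uniformly},
\quad \text{and} \quad \sigma^{-1} h_0(2\sigma^2 y) \leq C(1+|y|)
\end{equation}
for a constant $C$ independent of $t$ and $y$. Quastel and Rahman \cite[Section 3]{QR} use the
density assumption in the form of uniform convergence to $2\beta|y|$, which implies \eqref{eqn:ID}.
The basic example is $X_0(n) = \lfloor -n/\rho_- \rfloor$ for $n \geq 1$ and
$X_0(n) = \lfloor -n/\rho_+ \rfloor$ for $n \leq 0$, where $h_0(z) = \beta |z|/\sigma + O(1)$.

Let $F_1$ be the GOE Tracy-Widom distribution function. The following was conjectured by
Ferrari and Nejjar \cite{FN2} and proved in \cite{QR}.

\begin{thm} \label{thm:1}
For deterministic initial data satisfying \eqref{eqn:ID} and every $a \in \R$,
$$\lim_{\beta \to \infty} \; \lim_{t \to \infty} \,
\pr{X_t\big(n^{\rm shk}_t\big) \geq -a t^{1/3}} = F_1(2a)^2.$$
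\end{thm}

\subsection{The large time limit}
The particles around the shock are described by
$$n(t,x) = \lfloor \rho_- \rho_+ t - \sigma^2 x \rfloor, \qquad
Y_t(x) = \frac{2\sigma^2 x - X_t(n(t,x))}{\sigma}, \qquad x \in \R.$$
Write $\h(1,x;f)$ for the KPZ fixed point \cite{MQR} at time 1 with initial data $f = f(y)$.
It is a random continuous function of $x$.

\begin{thm} \label{thm:2}
Assume \eqref{eqn:ID}. For all real $x_1, \ldots, x_m$ and $a_1, \ldots, a_m$,
$$\lim_{t \to \infty} \pr{Y_t(x_i) \leq a_i, \; 1 \leq i \leq m} =
\pr{\h(1,x_i;2\beta|y|) - \beta^2 \leq a_i, \; 1 \leq i \leq m}.$$
\end{thm}

Here, as in \cite{QR}, this is the convergence theorem of \cite{MQR} rewritten in terms of particles.
In \cite{QR} the particles are centred at $\sigma^2 x/\rho_- = 2\sigma^2 x + 2\beta\sigma x + O(1)$,
which adds $2\beta x$ to the limit. That paper also records the Fredholm determinant that
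\cite{MQR} gives for the right hand side. We will not need it.

\subsection{The limit of a steep shock}
The next statement is the main theorem of \cite{QR}, where it is proved for finite dimensional laws.
Throughout, $\xi_1, \xi_2, \ldots$ are independent copies of $2^{-2/3}$ times a GOE Tracy-Widom
random variable, so that $\pr{\xi_j \leq s} = F_1(2^{2/3}s)$. The space $C(\R)$ carries the
topology of locally uniform convergence.

\begin{thm} \label{thm:3}
As $\beta \to \infty$,
$$\h\Big(1, \frac{x}{2\beta}; \, 2\beta|y|\Big) - \beta^2 \; \longrightarrow \;
\max \{ \xi_1 - x, \; \xi_2 + x \}$$
in law on $C(\R)$.
\end{thm}

It takes no extra work to treat $k$ slopes in place of two. This corresponds to $k-1$ soft
shocks that merge at time 1, an extension anticipated in \cite[Section 1.1]{QR}.

\begin{thm} \label{thm:4}
Let $c_1, \ldots, c_k$ be distinct real numbers and
$f_{\beta}(y) = \max_j \{ 2\beta c_j y - \beta^2 c_j^2 \}$. As $\beta \to \infty$,
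$$\h\Big(1, \frac{x}{2\beta}; \, f_{\beta}\Big) \; \longrightarrow \;
\max_{1 \leq j \leq k} \{ \xi_j + c_j x \}$$
in law on $C(\R)$.
\end{thm}

\subsection{Outline of the proof}
The function $2\beta|y|$ is the maximum of two lines. By the variational formula its
evolution is the maximum of two tilted flat profiles, and once the tilts are removed
neither profile has a law depending on $\beta$. Being continuous, each is nearly constant
on a window of width $1/\beta$. Their values at the origin are
$$\sup_y \, \{ \A(y - \beta) - y^2 \} \qquad \text{and} \qquad \sup_y \, \{ \A(y + \beta) - y^2 \},$$
for \emph{one} $\mathrm{Airy}_2$ process $\A$. Since $\A$ is stationary, each supremum may be
replaced by a maximum over finitely many points at a cost that does not depend on $\beta$.
It remains to decouple two finite clusters of points at distance $2\beta$. This holds because
the extended Airy kernel between the clusters tends to zero.

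The argument does not compute the soft-shock kernel, estimate a trace norm, or locate a maximizer.
On the other hand, it gives no rate of convergence, whereas \cite{QR} remarks that its method
gives the rate $\beta^{-1}$ in Theorem \ref{thm:1}.

\subsection{Review of earlier work}
For shocks of macroscopic size, product limit laws were found by Ferrari and Nejjar \cite{FN1},
using slow decorrelation and the localization of last passage paths. The case of two
constant densities is treated in \cite{FGN, N}, and the collision of two shocks in \cite{FN3}.
The soft shock originates in \cite{FN2}. Nejjar \cite{N} adapts the last passage method to a soft
shock with step-like data, and outlines how it would apply to constant densities.

Quastel and Rahman \cite{QR} compute the Brownian hitting operator of $2\beta|y|$, factorize it,
and control two error terms in trace norm. This yields the one-point limit. They pass to
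several points by means of the variational formula and continuity, and we take that idea from them.

Dunlap and Sorensen \cite[Proposition 5.6]{DS} study the same initial data at a fixed slope and large
time, which by KPZ scaling is the regime $\beta \to \infty$. They split the data into two
lines and identify each marginal by shear invariance, as we do in Lemma \ref{lem:max}.
For independence they couple three directed landscapes through an approximation by
Poisson last passage percolation.

The mixing of the $\mathrm{Airy}_2$ process is due to Pr\"ahofer and Spohn \cite[(5.15)]{PS}.
Corwin and Sun \cite{CS} extend it to the Airy line ensemble, by showing that off-diagonal
blocks of the kernel vanish and then approximating by cylinder events. Lemmas \ref{lem:clusters}
and \ref{lem:sup} are an elementary version of that argument, proved here in full.
The contribution of this note is the observation that this property of a single stationary
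process supplies all the independence that the soft shock requires.

\section{The soft shock as a maximum of flat profiles} \label{sec:max}

We use the definition of the $\mathrm{Airy}_2$ process and three general facts about the
KPZ fixed point. The three facts also appear in \cite{QR}.

\paragraph{\textbf{The $\mathrm{Airy}_2$ process}}
This is the stationary continuous process $\A$ with the following finite dimensional
laws \cite{PS, J}. The extended Airy kernel is
\begin{equation} \label{eqn:kernel}
K_r(u,v) =
\begin{dcases}
\int_0^{\infty} e^{-\lambda r} \Ai(u+\lambda) \Ai(v+\lambda) \, d\lambda & \text{if } r \geq 0, \\
-\int_{-\infty}^{0} e^{-\lambda r} \Ai(u+\lambda) \Ai(v+\lambda) \, d\lambda & \text{if } r < 0.
\end{dcases}
\end{equation}
Given distinct points $y_1, \ldots, y_n$ and real numbers $a_1, \ldots, a_n$, let
$\Lambda = \{ (i,u) : 1 \leq i \leq n, \; u > a_i \}$, with counting measure in $i$ and Lebesgue
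measure in $u$. Put $K((i,u),(i',v)) = K_{y_i - y_{i'}}(u,v)$. Then
\begin{equation} \label{eqn:series}
\pr{\A(y_i) \leq a_i \; \text{for all } i} = \det(I-K)_{L^2(\Lambda)} =
\sum_{m \geq 0} \frac{(-1)^m}{m!} \int_{\Lambda^m} \det \big[ K(w_p,w_q) \big]_{p,q=1}^m \, dw.
\end{equation}

\paragraph{\textbf{Variational formula} \cite[Theorem 4.18]{MQR}}
There is a random continuous function $\A(x,y)$, an Airy sheet, such that $\A(y) = \A(0,y)$ is an
$\mathrm{Airy}_2$ process and, for each continuous $f$ of at most linear growth,
\begin{equation} \label{eqn:var}
\h(1,x;f) \law \sup_{y \in \R} \, \{ \A(x,y) - (x-y)^2 + f(y) \}
\quad \text{as processes in } x.
\end{equation}
In particular, adding a constant to $f$ adds it to $\h$. Uniqueness of the sheet is not needed.

\paragraph{\textbf{Linear initial data}}
By affine and translation invariance \cite[Theorem 4.5]{MQR}, for each $b \in \R$,
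\begin{equation} \label{eqn:affine}
\h(1,x;2by) - 2bx - b^2 \law \h(1,x;0) \quad \text{as processes in } x.
\end{equation}
For each $x$, the flat profile $\h(1,x;0)$ has the continuous distribution function $F_1(2^{2/3}s)$.
In view of \eqref{eqn:var}, this is Johansson's formula for $\sup_y \{\A(y) - y^2\}$; see \cite{J, CQR}.

\paragraph{\textbf{Convergence of TASEP} \cite[Theorems 3.13 and 4.13]{MQR}}
Under \eqref{eqn:ID}, as $t \to \infty$,
\begin{equation} \label{eqn:conv}
H_t(x) := \sigma^{-1} \big( h_t(2\sigma^2 x) + \sigma^3 \big) \; \longrightarrow \; \h(1,x;2\beta|y|)
\quad \text{in law on } C(\R).
\end{equation}
The scaling parameter of \cite{MQR} is $\eps = \sigma^{-2}$. The convergence is stated there for
the local Hausdorff topology on hypographs. It holds in $C(\R)$ because the local H\"older norms of
$H_t$ are shown there to be tight.

We can now decompose the soft shock. For $b \in \R$ define
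\begin{equation} \label{eqn:U}
U_b(x) = \sup_{y \in \R} \, \{ \A(x,y) - (y-x-b)^2 \}.
\end{equation}

\begin{lem}[Decomposition lemma] \label{lem:max}
For every $b$, the process $U_b$ has the law of $\h(1,\cdot\,;0)$. If
$f(y) = \max_{1 \leq j \leq k} \{ 2b_j y - b_j^2 \}$, then
$$\h(1,x;f) \law \max_{1 \leq j \leq k} \{ U_{b_j}(x) + 2b_j x \} \quad \text{as processes in } x.$$
\end{lem}

\begin{proof}
Completing the square gives
$$\sup_y \, \{ \A(x,y) - (x-y)^2 + 2by - b^2 \} = U_b(x) + 2bx.$$
The first claim follows from \eqref{eqn:var} and \eqref{eqn:affine}. For the second, apply
\eqref{eqn:var} to $f$ and exchange the supremum over $y$ with the maximum over $j$.
\end{proof}

By the first claim each $U_b$ has a continuous modification, which we use from now on.
Taking $b_1 = -\beta$ and $b_2 = \beta$ gives $f(y) = 2\beta|y| - \beta^2$, and so
\begin{equation} \label{eqn:two}
\h(1,x;2\beta|y|) - \beta^2 \law \max \{ U_{-\beta}(x) - 2\beta x, \; U_{\beta}(x) + 2\beta x \}.
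\end{equation}

\section{The limit in $t$: proof of Theorem \ref{thm:2}}

Fix $x$ and $a$, and put $n = n(t,x)$ and $z = \lceil 2\sigma^2 x - a\sigma \rceil$.
By \eqref{eqn:height},
$$Y_t(x) \leq a \iff X_t(n) \geq z \iff h_t(z) \leq -2n - z.$$
Since $2n = \sigma^3 - \beta^2\sigma - 2\sigma^2 x + O(1)$, the last event has the form
$$H_t\big(x + o(1)\big) \leq \beta^2 + a + o(1),$$
where both $o(1)$ terms are deterministic. Apply this to each pair $(x_i,a_i)$. By \eqref{eqn:conv},
the vector with entries $H_t(x_i + o(1))$ converges in law to the vector with entries
$\h(1,x_i;2\beta|y|)$. By \eqref{eqn:two}, each entry of the limit is distributed as the maximum of two
random variables without atoms, so it has no atoms. The probabilities therefore converge. \qed

\section{The limit in $\beta$: proofs of Theorems \ref{thm:1}, \ref{thm:3} and \ref{thm:4}}

Fix distinct real numbers $c_1, \ldots, c_k$. The soft shock is the case $k = 2$, $c_1 = -1$, $c_2 = 1$.

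\subsection{Independence at the origin}

\begin{lem}[Decoupling lemma] \label{lem:clusters}
For distinct points $y_1, \ldots, y_n$ and real numbers $a_{ij}$,
$$\lim_{\beta \to \infty} \pr{\A(y_i + \beta c_j) \leq a_{ij} \; \text{for all } i, j} =
\prod_{j=1}^k \pr{\A(y_i) \leq a_{ij} \; \text{for all } i}.$$
\end{lem}

\begin{proof}
Choose $\delta > 0$ so that the points $y_i$ are at least $3\delta$ apart. For large $\beta$ the same is
true of the $nk$ points $y_i + \beta c_j$. The Airy function is bounded on $\R$ and decays faster than
exponentially at $+\infty$, so there is a $C$ with $|\Ai(z)| \leq C e^{-\delta z}$ for all real $z$.
Inserting this into \eqref{eqn:kernel} and integrating $e^{-\lambda(r + 2\delta)}$ over the
relevant half-line gives
\begin{equation} \label{eqn:bound}
|K_r(u,v)| \leq \frac{C^2 e^{-\delta(u+v)}}{|r + 2\delta|} \leq \frac{C^2}{\delta} \, e^{-\delta(u+v)}
\qquad \text{if } r \geq 0 \text{ or } r \leq -3\delta.
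\end{equation}

Expand the probability on the left by \eqref{eqn:series}. The domain
$\Lambda = \{ (i,j,u) : u > a_{ij} \}$ does not depend on $\beta$. The kernel between $(i,j,u)$ and
$(i',j',v)$ is $K_r(u,v)$, where
$$r = y_i - y_{i'} + \beta(c_j - c_{j'}).$$
If $j = j'$ it does not depend on $\beta$, and if $j \neq j'$ it tends to zero by \eqref{eqn:bound}.

By \eqref{eqn:bound} and Hadamard's inequality, for large $\beta$ the $m \times m$ determinant in
\eqref{eqn:series} is at most
$$m^{m/2} \, (C^2/\delta)^m \, e^{-2\delta(u_1 + \cdots + u_m)}$$
in absolute value, where $u_p$ is the real coordinate of $w_p$. This bound integrates over $\Lambda^m$
to $m^{m/2} M^m$ for a constant $M$, and $\sum_m m^{m/2} M^m / m! < \infty$. By dominated convergence,
the series tends to the Fredholm determinant of the block diagonal kernel that keeps only the
entries with $j = j'$. That is the product of the determinants of the $k$ blocks, and by
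\eqref{eqn:series} these are the $k$ probabilities on the right.
\end{proof}

\begin{lem} \label{lem:sup}
As $\beta \to \infty$, the vector $\big(U_{\beta c_1}(0), \ldots, U_{\beta c_k}(0)\big)$ converges in law to
$(\xi_1, \ldots, \xi_k)$.
\end{lem}

\begin{proof}
By \eqref{eqn:U}, $U_b(0) = \sup_y \{ \A(y+b) - y^2 \}$. Enumerate the rationals as
$y_1, y_2, \ldots$ and set
$$V^n_b = \max_{i \leq n} \, \{ \A(y_i + b) - y_i^2 \}.$$
Since $\A$ is continuous, $V^n_b$ increases to $U_b(0)$ as $n \to \infty$. Since $\A$ is stationary,
the law of the pair $(V^n_b, U_b(0))$ does not depend on $b$. Hence, for real $s_1, \ldots, s_k$
and every $\beta$,
$$0 \leq \pr{V^n_{\beta c_j} \leq s_j \; \text{for all } j} - \pr{U_{\beta c_j}(0) \leq s_j \; \text{for all } j}
\leq \sum_{j=1}^k \pr{V^n_0 \leq s_j < U_0(0)}.$$
The sum on the right is free of $\beta$ and tends to zero as $n \to \infty$. As $\beta \to \infty$, the first
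probability tends to $\prod_j \pr{V^n_0 \leq s_j}$, by Lemma \ref{lem:clusters} with
$a_{ij} = s_j + y_i^2$. Letting $\beta \to \infty$ and then $n \to \infty$, we obtain
\[
\lim_{\beta \to \infty} \pr{U_{\beta c_j}(0) \leq s_j \; \text{for all } j} =
\prod_{j=1}^k \pr{U_0(0) \leq s_j} = \prod_{j=1}^k F_1(2^{2/3}s_j). \qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm:3} and \ref{thm:4}}
By Lemma \ref{lem:max} with $b_j = \beta c_j$,
\begin{equation} \label{eqn:final}
\h\Big(1, \frac{x}{2\beta}; \, f_{\beta}\Big) \law
\max_j \Big\{ U_{\beta c_j}\Big(\frac{x}{2\beta}\Big) + c_j x \Big\}.
\end{equation}
By the same lemma, for each $j$ and $L > 0$,
$$\sup_{|x| \leq L} \Big| U_{\beta c_j}\Big(\frac{x}{2\beta}\Big) - U_{\beta c_j}(0) \Big| \law
\sup_{|x| \leq L/(2\beta)} \big| \h(1,x;0) - \h(1,0;0) \big|.$$
The right hand side tends to zero almost surely as $\beta \to \infty$, because $\h(1,\cdot\,;0)$ is
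continuous. So the maximum in \eqref{eqn:final} differs from $\max_j \{ U_{\beta c_j}(0) + c_j x \}$
by an error that tends to zero in probability, locally uniformly in $x$. By Lemma \ref{lem:sup} and the
continuous mapping theorem, the latter process converges in law on $C(\R)$ to
$\max_j \{ \xi_j + c_j x \}$. This proves Theorem \ref{thm:4}.

Theorem \ref{thm:3} is the case $c_1 = -1$, $c_2 = 1$, for which $f_{\beta}(y) = 2\beta|y| - \beta^2$. \qed

\subsection{Proof of Theorem \ref{thm:1}}
Since $t^{1/3} = 2^{1/3}\sigma$, the event in question is $\{ Y_t(0) \leq 2^{1/3}a \}$. By Theorem \ref{thm:2},
its probability tends to $\pr{\h(1,0;2\beta|y|) - \beta^2 \leq 2^{1/3}a}$ as $t \to \infty$.
By Theorem \ref{thm:3} at $x = 0$, this tends as $\beta \to \infty$ to
$\pr{\max \{ \xi_1, \xi_2 \} \leq 2^{1/3}a} = F_1(2a)^2$. \qed

\end{document}
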